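\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Mp}{\mathcal{M}^{+}_{\lambda,\Lambda}}
\newcommand{\Mm}{\mathcal{M}^{-}_{\lambda,\Lambda}}
\newcommand{\I}{\mathbf{I}^{f}_{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\aF}{\alpha_{\mathrm F}}
\newcommand{\CF}{\mathrm{C}_{\mathrm F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Gradient estimates under an arbitrary degeneracy law]{Pointwise gradient estimates for fully nonlinear models with an arbitrary degeneracy law and applications}
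\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove pointwise potential estimates for the gradient of viscosity solutions to
$$
\cH(x,Du)F(x,D^2u)=f\quad\text{in}\quad\Omega\subset\R^N .
$$
Here $F$ is uniformly elliptic, its coefficients have small mean oscillation, and $\cH(x,\xi)\ge\sigma(|\xi|)$ for an arbitrary positive nondecreasing law $\sigma$. The constants do not depend on $\sigma$. For the model $\cH=|Du|^p+\mathfrak a(x)|Du|^q$, the estimates contain the sharp $C^{1,\beta}$ theorem of da Silva and Ricarte and its recent extensions to $L^m$ data with $m>N$. They also show that solutions are $C^1$ whenever $f\in L^{N,1}$, whatever the degeneracy law. In this space only a log-Lipschitz bound was known, for power laws, and for bounded $f$ a Dini condition on $\sigma^{-1}$ was required. The main tool is a corrector for Pucci's operator which is monotone in a prescribed direction. As applications we obtain sharp estimates for data in $L^N$ and below $L^N$, and a $W^{1,m}$ estimate for $|Du|^pDu$.

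\bigskip
\noindent\textbf{Keywords:} Degenerate fully nonlinear equations, gradient potential estimates, borderline regularity.

\bigskip
\noindent\textbf{MSC (2020):} 35B65, 35D40, 35J60, 35J70.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior gradient regularity of solutions to
\begin{equation}\label{eq}
\cH(x,Du)F(x,D^2u)=f(x)\quad\text{in}\quad\Omega,
\end{equation}
where $\Omega\subset\R^N$ is bounded and open, $N\ge2$, the operator $F$ is uniformly elliptic, and the factor $\cH$ may vanish with the gradient. The guiding example is the double phase law
\begin{equation}\label{dp}
L_1\big(|\xi|^p+\mathfrak a(x)|\xi|^q\big)\le\cH(x,\xi)\le L_2\big(|\xi|^p+\mathfrak a(x)|\xi|^q\big),
\end{equation}
with $0<p\le q$ and $\mathfrak a\ge0$. For this law, bounded $f$ and continuous coefficients, da Silva and Ricarte \cite[Theorem 1.1]{dSR} proved that solutions are locally $C^{1,\beta}$ for
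\begin{equation}\label{old}
\beta\in(0,\aF)\cap\Big(0,\frac1{p+1}\Big],
\end{equation}
where $\aF$ is the gradient H\"older exponent of the homogeneous equation with frozen coefficients. We replace their theorem by a pointwise estimate which holds for every degeneracy law, and for sources that need not even lie in $L^N$.

Our structural conditions are the following.

\begin{itemize}
\item[(A0)] (\textbf{Normalization}) $F:\Omega\times\mathrm{Sym}(N)\to\R$ is measurable in $x$, and $F(x,0)=0$.

\item[(A1)] (\textbf{Uniform ellipticity}) For $x\in\Omega$ and $X,Y\in\mathrm{Sym}(N)$,
$$
\Mm(X-Y)\le F(x,X)-F(x,Y)\le\Mp(X-Y),
$$
where $\Mp(X)=\Lambda\operatorname{tr}X^+-\lambda\operatorname{tr}X^-$ and $\Mm(X)=-\Mp(-X)$ are Pucci's operators, $0<\lambda\le\Lambda$.
\end{itemize}

Fix $\aF\in(0,1]$ and $\CF\ge1$. Let $\mathfrak F$ be the class of operators $\cF=\cF(X)$ which satisfy (A0)--(A1) and for which every bounded viscosity solution of $\cF(D^2\fh)=0$ in a ball $B_r=B_r(0)$ obeys
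\begin{equation}\label{hom}
r|D\fh(0)|+\sup_{0<|x|<r}\Big(\frac r{|x|}\Big)^{1+\aF}|\fh(x)-\fl_0\fh(x)|\le\CF\|\fh\|_{L^\infty(B_r)}.
\end{equation}
Here $\fl_{y}u(x)=u(y)+Du(y)\cdot(x-y)$. The class $\mathfrak F$ is invariant under $\cF\mapsto t^{-1}\cF(t\,\cdot)$, $t>0$. For suitable $\aF$ and $\CF$, depending only on $N,\lambda,\Lambda$, it contains every $\cF$ satisfying (A0)--(A1) \cite[Corollary 5.7]{CC}. For convex or concave operators one can take $\aF=1$ \cite[Theorem 6.6]{CC}.

\begin{itemize}
\item[(A2)] (\textbf{Small mean oscillation}) There are $\vartheta,R_0>0$ such that, for each ball $B\subset\Omega$ of radius at most $R_0$, some $\cF_B\in\mathfrak F$ satisfies
$$
\fint_B\Theta_B\,dx\le\vartheta,\qquad\text{where}\quad\Theta_B(x):=\sup_{X\ne0}\frac{|F(x,X)-\cF_B(X)|}{\|X\|}.
$$

\item[(A3)] (\textbf{Degeneracy law}) $\cH:\Omega\times\R^N\to[0,\infty)$ is a Borel function, and there is a continuous nondecreasing $\sigma:(0,\infty)\to(0,\infty)$ such that
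$$
\cH(x,\xi)\ge\sigma(|\xi|)\quad\text{for}\quad\xi\ne0 .
$$
\end{itemize}

Uniformly continuous coefficients, as in \cite{dSR}, satisfy (A2) for every $\vartheta>0$ once $R_0$ is small: freeze $x$ at the center of $B$. Condition (A3) involves no upper bound, no doubling property and no rate of vanishing. It holds for some $\sigma$ as soon as $\cH$ is bounded away from zero on each set $\Omega\times\{|\xi|\ge t\}$, $t>0$. The law enters our estimates only through
$$
G(t):=t\,\sigma(t),\qquad G(0):=0 .
$$
This is an increasing homeomorphism of $[0,\infty)$. Since $\sigma$ is nondecreasing,
\begin{equation}\label{sub}
G^{-1}(ct)\le c\,G^{-1}(t)\quad\text{for}\quad c\ge1 .
\end{equation}

\subsection{The main results}

Throughout, $s$ is an exponent slightly \emph{smaller} than $N$. We treat continuous and measurable data together.

\begin{definition}[\textbf{Viscosity solutions}]\label{defsol}
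We call $u\in C^0(\Omega)$ a \emph{solution} of \eqref{eq} in either of the following cases.
\begin{itemize}
\item[(C)] $F$ and $f$ are continuous. If $\varphi\in C^2$, $u-\varphi$ has a local maximum (resp.\ minimum) at $x_0$, and $D\varphi(x_0)\ne0$, then
$$
\cH(x_0,D\varphi(x_0))F(x_0,D^2\varphi(x_0))\ge f(x_0)\qquad(\text{resp.}\ \le f(x_0)).
$$
\item[(L)] $f\in L^m_{\rm loc}(\Omega)$ for some $m\in[s,\infty)$. If $u-\varphi$ has a local maximum (resp.\ minimum) at $x_0$, and near $x_0$ we have $\varphi\in W^{2,m}$ and $\operatorname{ess\,inf}|D\varphi|>0$, then
$$
\operatorname*{ess\,lim\,sup}_{x\to x_0}\big[\cH(x,D\varphi)F(x,D^2\varphi)-f\big]\ge0\qquad\big(\text{resp.}\ \operatorname*{ess\,lim\,inf}_{x\to x_0}\,[\cdots]\le0\big).
$$
\end{itemize}
\end{definition}

The usual $C$-viscosity and $L^m$-viscosity solutions \cite{CIL,CCKS} are solutions in this sense. A source $f(x,u)$ is covered by considering $x\mapsto f(x,u(x))$.

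Following Daskalopoulos, Kuusi and Mingione \cite{DKM}, we measure the source by the modified Riesz potential
$$
\I(x,R):=\int_0^R\Big(\fint_{B_t(x)}|f|^s\,dy\Big)^{1/s}dt .
$$
A constant is \emph{universal} if it depends only on $N,\lambda,\Lambda,\aF,\CF$ and on the exponents $s,\alpha$ below. In particular, it does not depend on $\cH$ or $\sigma$.

\begin{theorem}[\textbf{Pointwise gradient estimates}]\label{main}
There is $s_0=s_0(N,\lambda,\Lambda)<N$ with the following property. Given $s\in(s_0,N)$ and $\alpha\in(0,\aF)$, there are universal constants $\vartheta,C>0$ such that the following holds. Assume {\rm(A0)--(A3)} with this $\vartheta$, let $u$ be a solution of \eqref{eq}, and let $B_R(x_0)\Subset\Omega$ with $R\le R_0$. Then, for $0<r\le R$,
\begin{equation}\label{m0}
\frac1r\osc_{B_r(x_0)}u\le C\bigg[\frac1R\osc_{B_R(x_0)}u+G^{-1}\bigg(\int_r^R\Big(\fint_{B_t(x_0)}|f|^s\Big)^{1/s}dt\bigg)\bigg].
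\end{equation}
If $\I(x_0,R)<\infty$, then $u$ is differentiable at $x_0$,
\begin{equation}\label{m1}
|Du(x_0)|\le C\Big[\frac1R\osc_{B_R(x_0)}u+G^{-1}\big(\I(x_0,R)\big)\Big],
\end{equation}
and, for $0<r\le R$,
\begin{equation}\label{m2}
\sup_{B_r(x_0)}\frac{|u-\fl_{x_0}u|}{r}\le C\Big[\Big(\frac rR\Big)^{\alpha}\frac1R\osc_{B_R(x_0)}u+\sup_{r\le t\le R}\Big(\frac rt\Big)^{\alpha}G^{-1}\big(\I(x_0,t)\big)\Big].
\end{equation}
\end{theorem}

Under \eqref{dp} we may take $\sigma(t)=L_1t^p$, so that $G^{-1}(t)=(t/L_1)^{1/(p+1)}$. Then \eqref{m1} bounds $|Du(x_0)|^{p+1}$ by the potential itself, up to a lower order term.

In all consequences of the theorem we fix concentric balls with
\begin{equation}\label{balls}
B_{2R}\Subset\Omega,\quad R\le R_0,\qquad\text{and we write}\quad U:=\frac1R\osc_{B_{2R}}u .
\end{equation}
We also write $\|f\|_{L^{N,1}}=\int_0^\infty|\{|f|>\tau\}|^{1/N}d\tau$.

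\begin{corollary}[\textbf{Borderline gradient continuity}]\label{stein}
Under the assumptions of Theorem \ref{main}, suppose that $\eta(t):=\sup_{x\in B_R}\I(x,t)\to0$ as $t\to0$. Then $u\in C^1(B_{R/4})$, and for $x,y\in B_{R/4}$ with $r=|x-y|>0$,
\begin{equation}\label{modulus}
|Du(x)-Du(y)|\le C\Big[\Big(\frac rR\Big)^\alpha U+\sup_{r\le t\le R}\Big(\frac rt\Big)^\alpha G^{-1}(\eta(t))\Big].
\end{equation}
In particular, if $f\in L^{N,1}_{\rm loc}(\Omega)$, then $u\in C^1(\Omega)$ and
$$
\|Du\|_{L^\infty(B_R)}\le C\Big[U+G^{-1}\big(\|f\|_{L^{N,1}(B_{2R})}\big)\Big].
$$
\end{corollary}

\begin{corollary}[\textbf{Sharp H\"older exponents}]\label{holder}
Under the assumptions of Theorem \ref{main}, let $\sigma(t)=L_1t^p$ with $p\ge0$. Suppose that, for some $\gamma\in(0,1]$ and $\mathfrak m\ge0$,
\begin{equation}\label{morrey}
\Big(\fint_{B_t(x)}|f|^s\Big)^{1/s}\le\mathfrak m\,t^{\gamma-1}\quad\text{for}\quad x\in B_R,\ 0<t\le R .
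\end{equation}
Then, with $\beta=\min\{\alpha,\frac\gamma{p+1}\}$,
$$
[Du]_{C^{0,\beta}(B_{R/4})}\le\frac C{R^\beta}\bigg[U+\Big(\frac{\mathfrak mR^\gamma}{\gamma L_1}\Big)^{\frac1{p+1}}\bigg].
$$
\end{corollary}

The case $\gamma=1$ gives \cite[Theorem 1.1]{dSR} in the whole range \eqref{old}, with a constant independent of $q$, $\mathfrak a$ and $L_2$. The case $\gamma=1-N/m$ covers $L^m$ and weak $L^m$ for $m>N$.

\subsection{Motivation and earlier work}

For $|Du|^pF(D^2u)=f\in L^\infty$, gradient H\"older continuity is due to Imbert and Silvestre \cite{IS}, and the range \eqref{old} to Ara\'ujo, Ricarte and Teixeira \cite{ART}. De Filippis \cite{DeF} introduced the law \eqref{dp} in this setting, and \cite{dSR} found the sharp exponent for it. Two later developments are closest to our work.

\begin{enumerate}
\item \textbf{Integrability of the source.} For power laws and $f\in L^m$, $m>N$, Kim and Lee \cite{KL} proved a priori $C^{1,\beta}$ estimates for $\beta<\aF$, $\beta\le\frac{1-N/m}{p+1}$. Wang, Yin and Zhuang \cite{WYZ} extended this to measurable sources and to laws with two growth indices. They also report simultaneous work of Pimentel, Santos and Teixeira on the power case. For $f\in L^{N,1}$, the estimate in \cite{KL} is log-Lipschitz. Its authors note that their approximation argument does not seem to reach $L^N$, and they ask whether a H\"older estimate holds for some $m<N$. Corollary \ref{stein} improves the log-Lipschitz bound to $C^1$. Theorem \ref{subcrit} treats $L^N$ and answers the question, with the sharp exponent.

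\item \textbf{General degeneracy laws.} Andrade, Pellegrino, Pimentel and Teixeira \cite{APPT} proved $C^1$ regularity for $\sigma(|Du|)F(D^2u)=f\in L^\infty$ under the Dini condition $\int_0\sigma^{-1}(t)\,\frac{dt}t<\infty$. The same condition appears in the double phase versions \cite{AN,HMZ}. Corollary \ref{stein} removes it and gives an explicit modulus, since $\eta(t)\le t\|f\|_{L^\infty}$.
\end{enumerate}

The space $L^{N,1}$ is the classical threshold for gradient continuity, going back to Stein \cite{St}. For $\cH\equiv1$, potential estimates and the $L^{N,1}$ criterion were proved in \cite{DKM}. For equations of $p$-Laplacian type they are due to Kuusi and Mingione \cite{KM1,KM2}. Theorem \ref{main} is the counterpart of these results for degenerate equations in non-divergence form. Gradient continuity without a rate of degeneracy also has a variational precedent, in the work of Colombo and Figalli \cite{CF}.

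\subsection{Strategy and main difficulties}

As in \cite{IS}, we improve the flatness of $u$ by compactness, uniformly in the slope of the approximating plane. There are two obstacles.

The first is that the equation gives no information when the gradient lies in a certain ball $\mathcal D\subset\R^N$. An unbounded source is usually removed by adding to the test function a solution of $\Mp(D^2\phi)=-|f|$, see \cite{CCKS}. Here this may push the gradient into $\mathcal D$. For that reason the correctors in \cite{KL,WYZ} must be small in the Lipschitz norm, and smallness of $f$ in $L^N$ does not ensure this. We use instead that $\mathcal D$ is convex. A gradient outside $\mathcal D$ is separated from it by a hyperplane with normal $e$, so it is enough that the corrector be \emph{nondecreasing in the direction $e$}. Its gradient may then be unbounded. Lemma \ref{corr} constructs such correctors, with size controlled by $\|f\|_{L^s}$ for some $s<N$.

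The second obstacle is summability. Let $d_k$ be the size of the source at the $k$-th scale. Adding up the increments of the slopes leads to $\sum_kG^{-1}(d_k)$, which can diverge even for bounded $f$. We obtain $G^{-1}(\sum_kd_k)$ instead. While the slope stays above a suitable level, the increments are linear in $d_k$. Two slopes below that level are close to each other, whatever happens in between. This step is modelled on the exit time arguments of \cite{KM1,KM2}.

Section \ref{s2} contains the correctors and the improvement of flatness. The main results are proved in Section \ref{s3}. Section \ref{s4} gives the applications, and Section \ref{s5} shows that the estimates are sharp.

\section{Auxiliary lemmas}\label{s2}

We write $M_th(x)=\sup_{r>0}\big(\fint_{B_r(x)}|h|^t\big)^{1/t}$. The operator $M_t$ is bounded on $L^m(\R^N)$ for $m>t$. Matrices carry the operator norm. We shall use three known results.

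\begin{itemize}
\item[(R1)] (\textbf{Pucci's equation}; \cite{E}, \cite[Corollary 3.10]{CCKS}) There is $N_0=N_0(N,\lambda,\Lambda)<N$ such that, for $t\in(N_0,\infty)$ and $g\in L^t(B_3)$, exactly one $\phi\in C^0(\overline{B_3})\cap W^{2,t}_{\rm loc}(B_3)$ satisfies $\Mp(D^2\phi)=-g$ a.e.\ in $B_3$ and $\phi=0$ on $\partial B_3$. Moreover,
$$
\|\phi\|_{L^\infty(B_3)}+\|\phi\|_{W^{2,t}(B_2)}\le C(N,\lambda,\Lambda,t)\|g\|_{L^t(B_3)} .
$$

\item[(R2)] (\textbf{Muckenhoupt--Wheeden inequality}; \cite{MW}, \cite[Theorem 3.6.1]{AH}) If $0<a<N$, $1<m<\infty$ and $0\le\mu\in L^1(\R^N)$, then
$$
\big\||\cdot|^{-a}*\mu\big\|_{L^m(\R^N)}\le C\Big\|\sup_{r>0}r^{-a}\int_{B_r(\cdot)}\mu\Big\|_{L^m(\R^N)} .
$$

\item[(R3)] (\textbf{Cutting lemma}; \cite[Lemma 6]{IS}) Let $\cF=\cF(X)$ satisfy (A0)--(A1) and let $\xi\in\R^N$. A viscosity solution of $|Dv-\xi|\,\cF(D^2v)=0$ is a viscosity solution of $\cF(D^2v)=0$.
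\end{itemize}

The next lemma is the key step of the paper.

\begin{lemma}[\textbf{Monotone correctors}]\label{corr}
There is $s_0=s_0(N,\lambda,\Lambda)\in[N-\frac12,N)$ with the following property. Let $s\in(s_0,N)$ and $m\in[s,\infty)$. Let $B$ be a ball of radius $r$, $e$ a unit vector and $0\le g\in L^m(B)$. Then there is $\Phi\in W^{2,m}(B)\cap C^0(\overline B)$ such that
$$
\Mp(D^2\Phi)\le-g\quad\text{and}\quad D\Phi\cdot e\ge0\quad\text{a.e.\ in }B,
$$
$$
\|\Phi\|_{L^\infty(B)}\le C(N,\lambda,\Lambda,s)\,r^2\Big(\fint_Bg^s\Big)^{1/s}.
$$
\end{lemma}

\begin{proof}
By scaling and rotation we may assume that $B=B_1$ and $e=e_1$.

\smallskip
\emph{Step 1: a monotone kernel.} For $\theta\in[0,\frac12]$ let
$$
K(x)=|x|^{-\theta}(2x_1-|x|),\qquad K(0)=0 .
$$
When $\theta=0$, on the unit sphere we have $\partial_1K\ge1$ and $\Mp(D^2K)=-(N-1)\lambda<0$. By continuity in $\theta$ and homogeneity in $x$, we can fix $\theta=\theta(N,\lambda,\Lambda)\in(0,\frac12]$ such that, for $x\ne0$,
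\begin{equation}\label{K}
\partial_1K\ge\tfrac12|x|^{-\theta},\qquad\Mp(D^2K)\le0,\qquad\|D^2K\|\le C|x|^{-1-\theta}.
\end{equation}
The function $K$ is continuous, and $K\in W^{2,1}_{\rm loc}(\R^N)$ because $1+\theta<N$. Set $s_0=\max\{N_0,N-\theta\}$ and $t=(s_0+s)/2$. Since $t>N-\theta$, we can fix $\nu\in(0,1)$ with
\begin{equation}\label{nu}
(1-\nu)(t-1)>N-1-\theta .
\end{equation}

\emph{Step 2: the usual corrector.} Extend $g$ by zero and let $\phi$ be given by (R1). By uniqueness, the exponents $s$ and $m$ give the same function. Fix $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$, and put $h=\|D^2(\zeta\phi)\|$. Then
\begin{equation}\label{h}
h\in L^m(\R^N),\qquad\|\phi\|_{L^\infty}+\|h\|_{L^s}\le C\|g\|_{L^s}.
\end{equation}
Below, $P$ and $Q$ denote dyadic subcubes of $Q_0=[-2,2)^N$. We write $\ell_Q$ for the side length and set
$$
h_Q=\Big(\fint_{3Q}h^t\Big)^{1/t}.
$$
If $x\in Q$, then $B_{\ell_Q}(x)\subset3Q$. Splitting into dyadic annuli, we get
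\begin{equation}\label{Dphi}
|D\phi(x)|\le C\int\frac{h(y)\,dy}{|x-y|^{N-1}}\le C\sum_{Q\ni x}\ell_Qh_Q\quad\text{for a.e. }x\in B_1 .
\end{equation}

\emph{Step 3: selection of cubes.} As in the classical method of principal cubes, we keep only those cubes at which a weighted average sets a record:
$$
\mathcal G=\big\{Q:\ \ell_Q^{1-\nu}h_Q\ge\ell_P^{1-\nu}h_P\ \text{ for all }P\supset Q\big\}.
$$
Given $Q$, let $Q^*$ maximize $\ell_P^{1-\nu}h_P$ among the cubes $P\supseteq Q$. Then $Q^*\in\mathcal G$ and $\ell_Qh_Q\le(\ell_Q/\ell_{Q^*})^\nu\ell_{Q^*}h_{Q^*}$. Summing a geometric series for each $Q^*$, we deduce from \eqref{Dphi} that
\begin{equation}\label{Dphi2}
|D\phi(x)|\le C\sum_{Q\in\mathcal G,\ Q\ni x}\ell_Qh_Q\quad\text{for a.e. }x\in B_1 .
\end{equation}
We claim that, for every dyadic cube $P$,
\begin{equation}\label{pack}
\sum_{Q\in\mathcal G,\ Q\subseteq P}\ell_Q^{1+\theta}h_Q\le C\,\ell_P^{1+\theta}h_P .
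\end{equation}
If $h_P=0$, both sides vanish. Otherwise let $\mathcal G_j$ consist of the cubes $Q\in\mathcal G$ with $Q\subseteq P$ and $\ell_Q=2^{-j}\ell_P$. Their triples lie in $3P$ and have bounded overlap, so $\sum_{\mathcal G_j}h_Q^t\le C2^{jN}h_P^t$. By the definition of $\mathcal G$, each of them has $h_Q\ge2^{j(1-\nu)}h_P$. Hence
$$
\sum_{Q\in\mathcal G_j}\ell_Q^{1+\theta}h_Q\le C\,2^{j[N-1-\theta-(1-\nu)(t-1)]}\,\ell_P^{1+\theta}h_P .
$$
This is summable over $j\ge0$ by \eqref{nu}, which proves \eqref{pack}.

\smallskip
\emph{Step 4: a density.} Define
$$
\mu=\sum_{Q\in\mathcal G}\ell_Q^{1+\theta-N}h_Q\,\chi_Q .
$$
By \eqref{pack} and \eqref{h},
\begin{equation}\label{mass}
\|\mu\|_{L^1}\le Ch_{Q_0}\le C\|g\|_{L^s}.
\end{equation}
We also have
\begin{equation}\label{frac}
\int_{B_\varrho(x)}\mu\le C\varrho^{1+\theta}M_th(x)\quad\text{for all }x\in\R^N,\ \varrho>0 .
\end{equation}
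Indeed, if $\varrho\le4$, then $B_\varrho(x)\cap Q_0$ is covered by at most $3^N$ cubes $P$ which meet $B_\varrho(x)$ and have $\varrho\le\ell_P<2\varrho$. Every $Q\supseteq P$ satisfies $h_Q\le CM_th(x)$. By \eqref{pack} and $1+\theta<N$,
$$
\int_P\mu\le C\ell_P^{1+\theta}h_P+\ell_P^N\sum_{Q\supsetneq P}\ell_Q^{1+\theta-N}h_Q\le C\ell_P^{1+\theta}M_th(x).
$$
If $\varrho>4$ and $B_\varrho(x)$ meets $Q_0$, then $\|\mu\|_{L^1}\le Ch_{Q_0}\le C\varrho^{N/t}M_th(x)$, and $\frac Nt<\frac N{N-\theta}\le1+\theta$. This proves \eqref{frac}.

\smallskip
\emph{Step 5: conclusion.} The function $\Psi=K*\mu$ is continuous, and $\|\Psi\|_{L^\infty(B_1)}\le C\|g\|_{L^s}$ by \eqref{mass}. Its weak derivatives are $DK*\mu$ and $D^2K*\mu$. Since $m>t$, it follows from \eqref{K}, \eqref{frac} and (R2) that $D^2\Psi\in L^m(\R^N)$. Thus $\Psi\in W^{2,m}(B_1)$. As $\Mp$ is sublinear, \eqref{K} gives $\Mp(D^2\Psi)\le0$ a.e. Finally, by \eqref{K} and \eqref{Dphi2}, for a.e.\ $x\in B_1$,
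$$
\partial_1\Psi(x)\ge\frac12\sum_{Q\in\mathcal G,\ Q\ni x}\ell_Q^{1+\theta}h_Q\fint_Q\frac{dy}{|x-y|^\theta}\ge c_0|D\phi(x)|,
$$
with $c_0=c_0(N,\lambda,\Lambda,s)>0$. The function $\Phi=\phi+c_0^{-1}\Psi$ has all the required properties.
\end{proof}

From now on $s\in(s_0,N)$ is fixed. Since $s>N-\frac12$, we have $N/s\le\frac43$.

We next introduce a class which retains only the information needed for compactness. Let $\cF\in\mathfrak F$, let $\Pi\subset\R^N$ be an open ball, and let $T>0$. A continuous function $w$ is an \emph{$(\cF,\Pi,T)$-subsolution} if $\cF(D^2\psi(x))\ge0$ whenever $\psi\in C^2$, $w-\psi$ has a local maximum at $x$, $D\psi(x)\in\Pi$ and $\|D^2\psi(x)\|<T$. Supersolutions are defined with local minima and the opposite inequality. For $\xi\in\R^N$ and $\eps>0$ we put
$$
\mathcal D_\eps(\xi)=\{\eta\in\R^N:\ |\eta-\xi|\le\eps(1+|\xi|)\}.
$$

\begin{definition}\label{class}
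A function $v\in C^0(B_1)$ belongs to $\mathcal J_\eps(\xi)$ if $|v|\le1$ and, for each ball $B\Subset B_1$ of radius $r$, there is $\cF_B\in\mathfrak F$ with the following property. For each $T>0$ and each open ball $\Pi$ disjoint from $\mathcal D_\eps(\xi)$, there are an $(\cF_B,\Pi,T)$-subsolution $v^\flat$ and an $(\cF_B,\Pi,T)$-supersolution $v^\sharp$ in $B$ such that
$$
\max\big\{|v^\flat-v|,\ |v^\sharp-v|\big\}\le\eps\,(r^{1/2}+Tr^2)\quad\text{in }B .
$$
\end{definition}

\begin{lemma}[\textbf{Smallness regime}]\label{small}
Given $\eps\in(0,1)$, there are $\delta,\vartheta\in(0,1)$, depending only on $\eps,N,\lambda,\Lambda,s$, with the following property. Assume {\rm(A0)--(A3)} with this $\vartheta$, let $u$ be a solution of \eqref{eq}, and let $B_\varrho(x_0)\Subset\Omega$ with $\varrho\le R_0$. Suppose that an affine function $\fl$ with slope $b$ and a number $E>0$ satisfy
\begin{equation}\label{hyp}
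\sup_{B_\varrho(x_0)}|u-\fl|\le\varrho E,\qquad\varrho\Big(\fint_{B_\varrho(x_0)}|f|^s\Big)^{1/s}\le\delta E\,\sigma\big(\delta(E+|b|)\big).
\end{equation}
Then $v(x)=\dfrac{(u-\fl)(x_0+\varrho x)}{\varrho E}$ belongs to $\mathcal J_\eps(\xi)$, where $\xi=-b/E$.
\end{lemma}

\begin{proof}
We take $\delta\le\eps$ and put $\tau=\delta(E+|b|)$. The change of variables turns \eqref{eq} into $\tilde\cH(x,Dv)\tilde F(x,D^2v)=\tilde f$ in $B_1$, where
$$
\left\{
\begin{array}{rcl}
\tilde F(x,X)&:=&\frac\varrho E\,F\big(x_0+\varrho x,\frac E\varrho X\big),\\[3pt]
\tilde\cH(x,\eta)&:=&\sigma(\tau)^{-1}\,\cH(x_0+\varrho x,b+E\eta),\\[3pt]
\tilde f(x)&:=&\varrho\,(E\sigma(\tau))^{-1}f(x_0+\varrho x).
\end{array}
\right.
$$
The operator $\tilde F$ satisfies (A0)--(A1), and it satisfies (A2) for all balls in $B_1$. By \eqref{hyp}, $\fint_{B_1}|\tilde f|^s\le\delta^s$. Moreover,
\begin{equation}\label{good}
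\eta\notin\mathcal D_\eps(\xi)\quad\Longrightarrow\quad|b+E\eta|>\tau\quad\text{and}\quad\tilde\cH(x,\eta)\ge1 .
\end{equation}

Fix $B\Subset B_1$ of radius $r$, and let $\cF_B$ be the operator given by (A2) for $\tilde F$. Fix $T$ and $\Pi$ as in Definition \ref{class}. The balls $\Pi$ and $\mathcal D_\eps(\xi)$ are disjoint, so there are a unit vector $e$ and $c\in\R$ such that $\eta\cdot e>c$ on $\Pi$ and $\eta\cdot e\le c$ on $\mathcal D_\eps(\xi)$. Let $\Phi$ be the corrector of Lemma \ref{corr} for $B$, $e$ and
$$
g(x)=|\tilde f(x)|+\sup_{\|X\|\le T}|\tilde F(x,X)-\cF_B(X)| .
$$
Since $\Theta_B\le2N\Lambda$ and $2-N/s\ge\frac12$,
$$
\|\Phi\|_{L^\infty(B)}\le C\big(\delta r^{2-N/s}+\vartheta^{1/s}Tr^2\big)\le\eps(r^{1/2}+Tr^2),
$$
provided that $\delta$ and $\vartheta$ are small.

We claim that $v^\flat=v-\Phi$ is an $(\cF_B,\Pi,T)$-subsolution. If not, there are $\psi\in C^2$ and a local maximum point $x_1\in B$ of $v-\Phi-\psi$ with
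$$
D\psi(x_1)\in\Pi,\qquad\|D^2\psi(x_1)\|<T,\qquad\cF_B(D^2\psi(x_1))=:-2\iota<0 .
$$
Adding $|x-x_1|^4$ to $\psi$, we may assume that the maximum is strict. Almost everywhere near $x_1$, the function $\varphi=\psi+\Phi$ satisfies $D\varphi\cdot e>c$ and
$$
\tilde F(x,D^2\varphi)\le\tilde F(x,D^2\psi)-g\le\cF_B(D^2\psi)-|\tilde f|\le-\iota-|\tilde f| .
$$
By \eqref{good}, $\varphi$ corresponds to an admissible test function for $u$, and
$$
\tilde\cH(x,D\varphi)\tilde F(x,D^2\varphi)-\tilde f\le-\iota\quad\text{a.e.\ near }x_1 .
$$
In case (L) this contradicts Definition \ref{defsol}, because $\Phi\in W^{2,m}(B)$.

In case (C) the function $g$ is continuous. Let $\Phi_j$ be mollifications of $\Phi$. In a fixed neighborhood of $x_1$, and for large $j$, we have $D\Phi_j\cdot e\ge0$ and, by convexity of $\Mp$, also $\Mp(D^2\Phi_j)\le-g+\iota/2$. The functions $v-\Phi_j-\psi$ have local maxima at points tending to $x_1$. At those points the same computation, with $\iota/2$ in place of $\iota$, contradicts Definition \ref{defsol}.

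Finally, let $\Phi'$ be the corrector for $B$, $-e$ and $g$, and put $v^\sharp=v+\Phi'$. We have $D(\psi-\Phi')\cdot e\ge D\psi\cdot e$ and $\tilde F(x,D^2\psi-D^2\Phi')\ge\tilde F(x,D^2\psi)+g$. The symmetric argument therefore shows that $v^\sharp$ is an $(\cF_B,\Pi,T)$-supersolution.
\end{proof}

Compactness comes from the Ishii--Lions method \cite{IL}. We first locate the maximum, and then maximize again after inserting correctors at its scale. Such a second maximization, with Lipschitz correctors, appears in \cite[Lemma 4.1]{WYZ}, where it is credited to Wang and Yin. Our modulus has a corner, so that its slope jumps over the degenerate gradients.

\begin{lemma}[\textbf{Uniform H\"older estimate}]\label{equi}
There are $\eps_0,C>0$, depending only on $N,\lambda,\Lambda$, such that $[v]_{C^{0,1/2}(\overline{B_{1/2}})}\le C$ for all $\xi\in\R^N$, $\eps\le\eps_0$ and $v\in\mathcal J_\eps(\xi)$.
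\end{lemma}

\begin{proof}
Set
$$
\kappa=\frac\lambda{48N\Lambda},\quad A=2\cdot32^2,\quad L=\frac A\kappa,\quad\eps_0=10^{-6}\kappa,\quad S=1+|\xi|,\quad t_0=\Big(\frac{2L}S\Big)^2,
$$
and $\omega(t)=\min\{16L\sqrt t,\ L\sqrt t+15L\sqrt{t_0}\}$. Fix $z\in\overline{B_{1/2}}$. It suffices to prove that
$$
W(x,y):=v(x)-v(y)-\omega(|x-y|)-A|x-z|^2-A|y-z|^2\le0
$$
for $x,y\in\overline{B_{1/4}(z)}$. The lemma then follows by taking $y=z$ and using $|v|\le1$.

Suppose that $W$ has a positive maximum at $(\bar x,\bar y)$. Then $|\bar x-z|,|\bar y-z|<\frac1{32}$, and $r:=|\bar x-\bar y|\in(0,\frac1{16})$. Put $a=16L$ if $r\le t_0$ and $a=L$ otherwise, and let $\Gamma(w)=a|w|^{1/2}$. Since $\omega$ is the minimum of its two branches, $(\bar x,\bar y)$ is still a maximum point when $\omega(|x-y|)$ is replaced by $\Gamma(x-y)$. Define
$$
H=ar^{-3/2},\qquad P=|D\Gamma(\bar x-\bar y)|=\tfrac12Hr,\qquad\Pi=B_{P/2}\big(D\Gamma(\bar x-\bar y)\big).
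$$
Note that $H\ge L$ and $P\ge L$.

\smallskip
\emph{Step 1: $\Pi$ misses $\mathcal D_\eps(\xi)$.} On $\mathcal D_\eps(\xi)$ we have $\frac34S-1\le|\eta|\le\frac54S$. If $r\le t_0$, then $P\ge4S$, so $|\eta|>2S$ on $\Pi$. If $r>t_0$, then $S>4P\ge4$, so $|\eta|<\frac38S<\frac34S-1$ on $\Pi$.

\smallskip
\emph{Step 2: the second maximization.} Apply Definition \ref{class} with $B=B_{2r}(\bar x)\subset B_{1/4}(z)$, this $\Pi$, and $T=6H$. The resulting $v^\flat$ and $v^\sharp$ differ from $v$ by at most $26\eps Hr^2$. Let
$$
q_1(x)=A|x-z|^2+\kappa H|x-\bar x|^2,\qquad q_2(y)=A|y-z|^2+\kappa H|y-\bar y|^2 .
$$
We maximize
$$
v^\flat(x)-v^\sharp(y)-\Gamma(x-y)-q_1(x)-q_2(y)
$$
over $\overline{B_{r/100}(\bar x)}\times\overline{B_{r/100}(\bar y)}$. On the boundary of this set the added penalty is at least $10^{-4}\kappa Hr^2$. The terms $v^\flat-v$ and $v^\sharp-v$ change the value at any point by at most $52\eps Hr^2$. After decreasing $\eps_0$ to $10^{-7}\kappa$, we have $104\,\eps<10^{-4}\kappa$. Thus the value at $(\bar x,\bar y)$ exceeds all boundary values, and the maximum is attained at an interior point $(\hat x,\hat y)$.

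\smallskip
\emph{Step 3: the contradiction.} Let $w=\hat x-\hat y$, so that $|w-(\bar x-\bar y)|\le r/50$. Put $\mathfrak n=\frac a2|w|^{-3/2}\in[H/3,H]$. The matrix $Z=D^2\Gamma(w)$ has the eigenvalue $-\mathfrak n/2$ in the direction $w$ and the eigenvalue $\mathfrak n$ on $w^\perp$. The theorem on sums \cite[Theorem 3.2]{CIL}, with parameter $1/(2\mathfrak n)$, gives matrices $X,Y$ such that
$$
(D\Gamma(w),X)\in\overline J^{2,+}(v^\flat-q_1)(\hat x),\qquad(D\Gamma(w),Y)\in\overline J^{2,-}(v^\sharp+q_2)(\hat y),
$$
$$
-4\mathfrak n\,\mathrm{Id}\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\begin{pmatrix}Z'&-Z'\\-Z'&Z'\end{pmatrix},\qquad Z'=Z+\frac{Z^2}{\mathfrak n}.
$$
Hence $\|X\|,\|Y\|\le4H$ and $X\le Y$. Testing with $(w,-w)$ shows that $X-Y$ has an eigenvalue not larger than $-\mathfrak n$. Therefore $\Mp(X-Y)\le-\lambda H/3$.

We have $D^2q_i=c\,\mathrm{Id}$ with $c=2A+2\kappa H\le4\kappa H$. So $X+c\,\mathrm{Id}$ and $Y-c\,\mathrm{Id}$ have norm less than $T$. Also,
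$$
|D\Gamma(w)-D\Gamma(\bar x-\bar y)|\le\frac{Hr}{50}=\frac P{25},\qquad|Dq_1(\hat x)|,\,|Dq_2(\hat y)|\le A+\frac{\kappa Hr}{50}\le\frac P8 .
$$
So $D\Gamma(w)+Dq_1(\hat x)$ and $D\Gamma(w)-Dq_2(\hat y)$ lie in $\Pi$. These constraints are open and $\cF_B$ is continuous, so the viscosity inequalities hold for the limiting jets. We conclude that
$$
0\le\cF_B(X+c\,\mathrm{Id})-\cF_B(Y-c\,\mathrm{Id})\le-\frac{\lambda H}3+8N\Lambda\kappa H<0,
$$
which is absurd.
\end{proof}

\begin{lemma}[\textbf{Improvement of flatness}]\label{flat}
Given $\alpha\in(0,\aF)$, there are universal constants $\rho\in(0,\frac14)$ and $\eps\in(0,1)$ such that, for all $\xi\in\R^N$ and $v\in\mathcal J_\eps(\xi)$, some affine function $\fl$ satisfies
$$
|D\fl|\le2\CF\quad\text{and}\quad\sup_{B_\rho}|v-\fl|\le\rho^{1+\alpha}.
$$
\end{lemma}

\begin{proof}
Fix $\rho\in(0,\frac14)$ with $\CF(2\rho)^{1+\aF}\le\frac12\rho^{1+\alpha}$. Suppose that the conclusion fails for a sequence $v_k\in\mathcal J_{1/k}(\xi_k)$. Let $\cF_k\in\mathfrak F$ be the operator associated with $v_k$ and the ball $B_{1/2}$. By Lemma \ref{equi} and (A1), along a subsequence $v_k\to v$ uniformly in $\overline{B_{1/2}}$ and $\cF_k\to\cF_\infty$ locally uniformly. We may also assume that either $\xi_k\to\xi$ or $|\xi_k|\to\infty$.

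Let $v-\psi$ have a strict local maximum at $x_1\in B_{1/2}$, with $\psi\in C^2$. If $\xi_k\to\xi$, assume in addition that $D\psi(x_1)\ne\xi$. In both cases a small ball $\Pi$ centered at $D\psi(x_1)$ misses $\mathcal D_{1/k}(\xi_k)$ for large $k$. Take $T>\|D^2\psi(x_1)\|$. The corresponding functions $v_k^\flat$ converge uniformly to $v$, so $v_k^\flat-\psi$ has local maxima at points $y_k\to x_1$. Thus $\cF_k(D^2\psi(y_k))\ge0$, and $\cF_\infty(D^2\psi(x_1))\ge0$. Minima are treated in the same way. Using (R3) when $\xi_k\to\xi$, we obtain $\cF_\infty(D^2v)=0$ in $B_{1/2}$.

Let $\fh_k$ solve $\cF_k(D^2\fh_k)=0$ in $B_{1/2}$, with $\fh_k=v$ on $\partial B_{1/2}$. Then $|\fh_k|\le1$. By equicontinuity up to the boundary, stability and uniqueness \cite[Chapters 4 and 5]{CC}, $\fh_k\to v$ uniformly. By \eqref{hom}, $|D\fh_k(0)|\le2\CF$ and
$$
\sup_{B_\rho}|v_k-\fl_0\fh_k|\le\sup_{B_\rho}|v_k-\fh_k|+\tfrac12\rho^{1+\alpha}\le\rho^{1+\alpha}
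$$
for large $k$. This contradicts the choice of $v_k$.
\end{proof}

We now fix $\rho$ and $\eps$ as in Lemma \ref{flat}, and then $\delta$ and $\vartheta$ as in Lemma \ref{small}. All four constants are universal. Combining the two lemmas and scaling back gives the following.

\begin{corollary}[\textbf{One step of the iteration}]\label{step}
Under the hypotheses of Lemma \ref{small}, there is an affine function $\fl'$, with slope $b'$, such that
$$
\sup_{B_{\rho\varrho}(x_0)}|u-\fl'|\le\rho\varrho\cdot\rho^\alpha E\quad\text{and}\quad|b'-b|\le2\CF E .
$$
\end{corollary}

\section{Proofs of the main results}\label{s3}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We may assume that $x_0=0$ and that $A_0:=\frac2R\osc_{B_R}u>0$. Put
$$
r_k=\frac{\rho^kR}2,\qquad d_k=r_k\Big(\fint_{B_{r_k}}|f|^s\Big)^{1/s},\qquad D_{j,k}=\sum_{i=j}^kd_i .
$$
The intervals $[r_i,2r_i]$ are disjoint and $2^{N/s}\le4$. Hence
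\begin{equation}\label{sum}
D_{j,k}\le4\int_{r_k}^{2r_j}\Big(\fint_{B_t}|f|^s\Big)^{1/s}dt .
\end{equation}

\emph{Step 1: approximating planes.} We construct affine functions $\fl^k$, with slopes $b_k$, and numbers $A_k>0$ such that $\sup_{B_{r_k}}|u-\fl^k|\le r_kA_k$. We start with $\fl^0\equiv u(0)$. Given $\fl^k$ and $A_k$, let $e_k\ge0$ be the unique solution of
\begin{equation}\label{ek}
\delta e_k\,\sigma\big(\delta(e_k+|b_k|)\big)=d_k,
\end{equation}
with $e_k=0$ if $d_k=0$. Let $E_k=\max\{A_k,e_k\}$. Since $\sigma$ is nondecreasing, \eqref{hyp} holds for $\fl^k$, $r_k$ and $E_k$. Corollary \ref{step} provides $\fl^{k+1}$ with $A_{k+1}=\rho^\alpha E_k$. In this way, for all $k\ge0$,
\begin{equation}\label{rec}
\sup_{B_{r_k}}|u-\fl^k|\le r_kE_k,\quad|b_{k+1}-b_k|\le2\CF E_k,\quad E_{k+1}=\max\{\rho^\alpha E_k,e_{k+1}\}.
\end{equation}
By \eqref{ek}, $G(\delta e_k)\le d_k$. Consequently
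\begin{equation}\label{Ek}
E_k\le\rho^{\alpha k}A_0+\delta^{-1}\max_{0\le i\le k}\rho^{\alpha(k-i)}G^{-1}(d_i).
\end{equation}

\emph{Step 2: oscillation of the slopes.} We claim that
\begin{equation}\label{slopes}
|b_k-b_j|\le C\big(E_j+G^{-1}(D_{j,k})\big)\quad\text{for}\quad0\le j\le k .
\end{equation}
Take any $D>D_{j,k}$ and put $\mu=\delta^{-1}G^{-1}(D)$, so that $\delta\mu\,\sigma(\delta\mu)=D$. For $j\le i\le k$ we have $e_i\le\mu$, and hence $E_i\le E_j+\mu$. If moreover $|b_i|\ge\mu$, then \eqref{ek} gives the linear bound
$$
e_i\le\frac{d_i}{\delta\,\sigma(\delta\mu)}=\mu\,\frac{d_i}D .
$$
Suppose that $j\le i_1\le i_2\le k$, and that $|b_i|\ge\mu$ whenever $i_1<i<i_2$. Using $E_i\le\rho^\alpha E_{i-1}+e_i$, we find
\begin{equation}\label{block}
|b_{i_2}-b_{i_1}|\le2\CF\sum_{i=i_1}^{i_2-1}E_i\le\frac{2\CF}{1-\rho^\alpha}\Big(E_{i_1}+\sum_{i_1<i<i_2}e_i\Big)\le C(E_j+\mu).
\end{equation}
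If $|b_i|\ge\mu$ for all $i\in[j,k]$, apply \eqref{block} to the pair $(j,k)$. Otherwise, let $i'$ and $i''$ be the first and the last index in $[j,k]$ with $|b_i|<\mu$. Apply \eqref{block} to $(j,i')$ and to $(i'',k)$, and note that $|b_{i''}-b_{i'}|\le2\mu$. In both cases $|b_k-b_j|\le C(E_j+\mu)$. Letting $D\downarrow D_{j,k}$ proves \eqref{slopes}.

\smallskip
\emph{Step 3: proof of \eqref{m0}.} The estimate is trivial for $r>R/2$. Otherwise choose $k$ with $r_{k+1}<r\le r_k$. Since $b_0=0$, \eqref{rec}, \eqref{Ek} and \eqref{slopes} give
$$
\osc_{B_r}u\le2r_k(E_k+|b_k|)\le Cr\big(A_0+G^{-1}(D_{0,k})\big).
$$
We conclude by \eqref{sum} and \eqref{sub}.

\smallskip
\emph{Step 4: proof of \eqref{m1} and \eqref{m2}.} Assume that $\I(0,R)<\infty$, and put
$$
\omega_j=\rho^{\alpha j}A_0+\max_{0\le i\le j}\rho^{\alpha(j-i)}G^{-1}\big(\I(0,2r_i)\big).
$$
Since $\I(0,t)\to0$ as $t\to0$, we have $\omega_j\to0$. By \eqref{sum}, \eqref{Ek}, \eqref{slopes} and \eqref{sub},
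$$
E_j+|b_k-b_j|\le C\omega_j\quad\text{for all}\quad k\ge j .
$$
Thus $b_k$ converges to some $b$, and $|b-b_j|\le C\omega_j$. For $x\in B_{r_j}$,
$$
|u(x)-u(0)-b\cdot x|\le2r_jE_j+r_j|b-b_j|\le Cr_j\omega_j .
$$
Hence $u$ is differentiable at $0$ and $Du(0)=b$. Letting $r\to0$ in \eqref{m0} gives \eqref{m1}.

If $r_{j+1}<r\le r_j$ and $i\le j$, then $t=2r_i$ lies in $[r,R]$, and $\rho^{j-i}\le2r/(\rho t)$. So the last display gives \eqref{m2} for $r\le R/2$. For $r>R/2$, \eqref{m2} follows from \eqref{m1}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{stein}}]
Since $f\in L^s(B_{2R})$, the function $\eta$ is bounded on $(0,R]$. Denote the bracket in \eqref{modulus} by $\varpi(r)$. Then $\varpi(r)\to0$ as $r\to0$, and $\varpi(2r)\le2\varpi(r)$ for $r\le R/2$. Let $x,y\in B_{R/4}$ and $r=|x-y|$. Applying \eqref{m2} at $x$ and at $y$, with radius $2r$, we get $|\fl_xu-\fl_yu|\le Cr\varpi(r)$ in $B_r(x)$. This implies \eqref{modulus}.

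Since $s<N$, for every measurable set $E$ and all $x$ and $t$ we have
$$
\mathbf I_s^{\chi_E}(x,t)\le\int_0^t\min\Big\{1,\Big(\frac{|E|}{|B_\varrho|}\Big)^{1/s}\Big\}\,d\varrho\le C\min\{t,|E|^{1/N}\}.
$$
Write $|f|=\int_0^\infty\chi_{\{|f|>\tau\}}\,d\tau$. Minkowski's inequality gives, for $t\le R$,
$$
\eta(t)\le C\int_0^\infty\min\big\{t,\ |B_{2R}\cap\{|f|>\tau\}|^{1/N}\big\}\,d\tau .
$$
The right-hand side is at most $C\|f\|_{L^{N,1}(B_{2R})}$. When this norm is finite, it tends to zero with $t$ by dominated convergence. The last assertions now follow from the first part, \eqref{m1} and \eqref{sub}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{holder}}]
By \eqref{morrey}, $\eta(t)\le\mathfrak m\,t^\gamma/\gamma$. For $r\le t\le R$, the choice of $\beta$ gives
$$
\Big(\frac rt\Big)^\alpha t^{\frac\gamma{p+1}}\le\Big(\frac rR\Big)^\beta R^{\frac\gamma{p+1}} .
$$
It remains to insert this in \eqref{modulus}.
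\end{proof}

\section{Applications}\label{s4}

In this section $\sigma(t)=L_1t^p$, which covers \eqref{dp}. Dividing the equation by $L_1$, we assume that
\begin{equation}\label{power}
\cH(x,\xi)\ge|\xi|^p .
\end{equation}
We keep the notation \eqref{balls}, and in the proofs we set $f=0$ outside $B_{2R}$.

\subsection{Critical and subcritical sources}

The next theorem settles the case $m\le N$ left open in \cite{KL}. For the uniformly elliptic case see \cite{E,Sw,T}.

\begin{theorem}[\textbf{Data in $L^m$, $m\le N$}]\label{subcrit}
Suppose that the assumptions of Theorem \ref{main} and \eqref{power} hold, with $p\ge0$. Let $x\in B_R$ and $0<r\le R$.
\begin{enumerate}
\item If $f\in L^N(B_{2R})$, then
$$
\osc_{B_r(x)}u\le Cr\bigg[U+\|f\|_{L^N(B_{2R})}^{\frac1{p+1}}\Big(\log\frac Rr\Big)^{\frac{N-1}{N(p+1)}}\bigg].
$$
\item If $f\in L^m(B_{2R})$ with $s<m<N$, then
$$
\osc_{B_r(x)}u\le C\Big[rU+\|f\|_{L^m(B_{2R})}^{\frac1{p+1}}\,r^{\gamma_m}\Big],\qquad\gamma_m=1-\frac{N-m}{m(p+1)} .
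$$
Moreover, $u\in W^{1,q_m}(B_R)$ for $q_m=\frac{(p+1)Nm}{N-m}$, and
$$
\|Du\|_{L^{q_m}(B_R)}\le C\Big[R^{N/q_m}U+\|f\|_{L^m(B_{2R})}^{\frac1{p+1}}\Big].
$$
\end{enumerate}
In {\rm(2)} the constant also depends on $m$.
\end{theorem}

\begin{proof}
If $|y-x|=t$, then $B_t(x)\subset B_{2t}(y)$, so $\big(\fint_{B_t(x)}|f|^s\big)^{1/s}\le4M_sf(y)$. Averaging over $y$ and integrating in $t$, we obtain
\begin{equation}\label{riesz}
\int_r^R\Big(\fint_{B_t(x)}|f|^s\Big)^{1/s}dt\le C\int_{r<|y-x|<R}\frac{M_sf(y)}{|x-y|^{N-1}}\,dy .
\end{equation}
By H\"older's inequality and the maximal theorem, the right-hand side is at most $C\|f\|_{L^N}(\log\frac Rr)^{1-1/N}$ in case (1), and at most $C\|f\|_{L^m}r^{1-N/m}$ in case (2). Both oscillation estimates follow from \eqref{m0}.

In case (2), \eqref{riesz} and the Hardy--Littlewood--Sobolev inequality give
$$
\|\I(\cdot,R)\|_{L^{Nm/(N-m)}(B_R)}\le C\|f\|_{L^m}.
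$$
By \eqref{m0}, for $x\in B_R$ and $|z|<R$,
$$
|u(x+z)-u(x)|\le C|z|\Big[U+\I(x,R)^{\frac1{p+1}}\Big].
$$
So the difference quotients of $u$ are bounded in $L^{q_m}(B_R)$ by the asserted quantity, which completes the proof.
\end{proof}

\subsection{Second order estimates for convex or concave operators}

For these operators and bounded $f$, \cite[Corollary 1.1]{dSR} gives $u\in C^{1,\frac1{p+1}}_{\rm loc}$. The pointwise form of Theorem \ref{main} yields a full derivative of $|Du|^pDu$, as integrable as the source. Second order estimates with a small integrability exponent, which need no convexity, were obtained by Byun, Kim and Oh \cite{BKO}.

\begin{theorem}[\textbf{Calder\'on--Zygmund type estimate}]\label{CZ}
Let $p>0$ and $N<m<\infty$. Assume {\rm(A0)}, {\rm(A1)} and \eqref{power}, with $\cH$ and $f$ continuous. Suppose that $F$ is convex or concave in $X$, and that
$$
|F(x,X)-F(y,X)|\le\omega(|x-y|)\|X\|
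$$
for a modulus of continuity $\omega$. If $u$ is a solution of \eqref{eq} in the sense {\rm(C)}, then $V:=|Du|^pDu\in W^{1,m}_{\rm loc}(\Omega;\R^N)$. Moreover,
$$
\Big(\fint_{B_{R/8}}|DV|^m\Big)^{1/m}\le C\bigg[\frac{U^{p+1}}R+\Big(\fint_{B_{2R}}|f|^m\Big)^{1/m}\bigg]
$$
for balls as in \eqref{balls}, where $C=C(N,\lambda,\Lambda,p,m)$ and $R_0=R_0(N,\lambda,\Lambda,p,m,\omega)$.
\end{theorem}

\begin{proof}
Take $\aF=1$, $\alpha=\frac1{p+1}$ and $s=\frac{s_0+N}2$. We choose $R_0$ so small that Theorem \ref{main} applies, and so does Caffarelli's estimate \cite[Theorem 7.1]{CC}. The latter states that a bounded viscosity solution of $F(x,D^2w)=\tilde f$ in a ball $B_{2r}(x)$, with $2r\le R_0$ and $\tilde f$ continuous and bounded, belongs to $W^{2,m}(B_r(x))$ and satisfies
\begin{equation}\label{caf}
\fint_{B_r(x)}\|D^2w\|^m\le C\Big[r^{-2m}\sup_{B_{2r}(x)}|w|^m+\fint_{B_{2r}(x)}|\tilde f|^m\Big].
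\end{equation}
By Corollary \ref{stein}, $u\in C^1(\Omega)$. After a translation and the scaling $u\mapsto u(R\,\cdot)/R$, we may assume that $R=1$. Let $m'=\frac{N+m}2$ and $g=U^{p+1}+M_{m'}f$. Then
\begin{equation}\label{gnorm}
\|g\|_{L^m(B_1)}\le C\big(U^{p+1}+\|f\|_{L^m(B_2)}\big).
\end{equation}

Let $x\in B_{1/8}$, $r\le\frac1{16}$ and $y\in B_r(x)$. For $r\le t\le1$, H\"older's inequality gives
$$
\I(y,t)\le Ct^{1-N/m'}\|f\|_{L^{m'}(B_{2t}(x))}\le Ct\,g(x).
$$
By \eqref{m2}, $|u-\fl_yu|\le Cr(r\,g(x))^{\alpha}$ in $B_{2r}(y)\supset B_r(x)$. Comparing the planes at $y$ and at $x$, and using also \eqref{m1}, we obtain
\begin{equation}\label{ptw}
\sup_{B_r(x)}|Du-Du(x)|\le C\big(r\,g(x)\big)^{\frac1{p+1}},\qquad|Du(x)|\le Cg(x)^{\frac1{p+1}}.
\end{equation}

For $x\in B_1$ with $Du(x)\ne0$, let $\varrho(x)>0$ be the largest $r\le\frac1{16}$ such that
$$
\sup_{B_r(x)}|Du|\le2\inf_{B_r(x)}|Du| .
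$$
Put $\varrho=0$ at critical points. The displayed property passes to smaller balls, so $\varrho$ is $1$-Lipschitz. Let $O=B_{1/8}\cap\{Du\ne0\}$. If $x\in O$ and $\varrho(x)<\frac1{16}$, then equality holds above for $r=\varrho(x)$, and therefore $|Du(x)|\le2\osc_{B_{\varrho(x)}(x)}|Du|$. We use the first inequality in \eqref{ptw} in this case, and the second when $\varrho(x)=\frac1{16}$. This gives
\begin{equation}\label{rad}
|Du(x)|^{p+1}\le C\varrho(x)\,g(x)\quad\text{for}\quad x\in O .
\end{equation}

Fix $x\in O$. In $B_{\varrho(x)}(x)$, the $C^1$ function $w=u-u(x)$ is a viscosity solution of $F(y,D^2w)=\tilde f$, where $\tilde f=f/\cH(\cdot,Du)$ is continuous. In that ball, $|\tilde f|\le2^p|f|\,|Du(x)|^{-p}$ and $|w|\le2\varrho(x)|Du(x)|$. By \eqref{caf}, the chain rule and \eqref{rad},
$$
\fint_{B_{\varrho(x)/4}(x)}|DV|^m\,dy\le C\Big[g(x)^m+\fint_{B_{\varrho(x)/2}(x)}|f|^m\,dy\Big].
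$$
We integrate over $x\in O$ and use Fubini's theorem. If $|x-y|<\varrho(x)/2$, then $\frac23\varrho(y)\le\varrho(x)\le2\varrho(y)$. Conversely, if $y\in O$, each $x\in B_{1/8}\cap B_{\varrho(y)/5}(y)$ lies in $O$ and satisfies $|x-y|<\varrho(x)/4$. These points fill a set of measure at least $c\varrho(y)^N$. Hence
$$
\int_O|DV|^m\le C\int_{B_1}\big(g^m+|f|^m\big).
$$

Finally, $V$ is continuous and vanishes on $B_{1/8}\setminus O$. For $\tau>0$, the truncations $\operatorname{sign}(V_i)(|V_i|-\tau)_+$ therefore belong to $W^{1,m}(B_{1/8})$, with gradients bounded by $|DV|\chi_O$. We let $\tau\to0$ and use \eqref{gnorm}.
\end{proof}

\section{Examples and further comments}\label{s5}

In the examples $F(x,D^2u)=\Delta u$ and $\Omega=B_1$.

\begin{example}[\textbf{Sharpness of the modulus}]
Let $\sigma(t)=t^p$ or $\sigma(t)=e^{-1/t}$, and put
$$
u(x)=\int_0^{|x_1|}G^{-1}(t)\,dt .
$$
Then $\sigma(|Du|)\Delta u=f$, where $f=\sigma(y)/G'(y)$ and $y=G^{-1}(|x_1|)$. Explicitly, $f=\frac1{p+1}$ in the first case and $f=\frac y{1+y}$ in the second, so $f$ is continuous and bounded. We have $|Du(x)-Du(0)|=G^{-1}(|x_1|)$. For small $r$, \eqref{modulus} gives the same modulus up to a constant, with $\alpha=\frac1{p+1}$ in the first case and any $\alpha$ in the second. For $\sigma(t)=e^{-1/t}$ this modulus behaves like $1/\log(1/r)$. The inverse $\sigma^{-1}(r)=1/\log(1/r)$ is not Dini, so this law lies outside the scope of \cite{APPT}.
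\end{example}

\begin{example}[\textbf{Positivity of $\sigma$ is necessary}]
If $\cH(x,\xi)=(|\xi|-\tau)_+$ with $\tau>0$, every $\tau$-Lipschitz function solves \eqref{eq} with $f=0$. Such a function need not be $C^1$.
\end{example}

\begin{example}[\textbf{Sharpness of $L^{N,1}$ and of the logarithm}]
Let $1<\gamma<\infty$ and $a=\frac{1-1/\gamma}{p+1}$. Take a smooth function $\chi$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and define
$$
u_k(x)=k^a\,x_1\,\chi\Big(\frac1k\log\frac1{|x|}\Big),\qquad f_k=|Du_k|^p\Delta u_k .
$$
The functions $u_k$ are smooth and $|u_k|\le Ck^{a-1}$. The source $f_k$ vanishes for $|x|<e^{-k}$, and $|f_k|\le Ck^{-1/\gamma}|x|^{-1}$. Hence $(f_k)$ is bounded in the Lorentz space $L^{N,\gamma}$, while $|Du_k(0)|=k^a\to\infty$. So $L^{N,1}$ cannot be replaced by any $L^{N,\gamma}$ with $\gamma>1$ in the estimate of Corollary \ref{stein}.

For $\gamma=N$ and $r=e^{-k}$ we have $\osc_{B_r}u_k=2r(\log\frac1r)^{\frac{N-1}{N(p+1)}}$. So the power of the logarithm in Theorem \ref{subcrit}(1) is optimal.
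\end{example}

\begin{example}[\textbf{Sharpness below $L^N$}]
Let $0\ne\phi\in C_c^\infty(B_1)$ and $u_r(x)=r^{\gamma_m}\phi(x/r)$. The $L^m$ norm of $|Du_r|^p\Delta u_r$ does not depend on $r$. As $r\to0$, the functions $u_r$ are unbounded in $C^{0,\gamma}$ for $\gamma>\gamma_m$, and in $W^{1,q}$ for $q>q_m$. So both exponents in Theorem \ref{subcrit}(2) are optimal.
\end{example}

We do not determine the best value of $s_0$, and, as in \cite{dSR}, the endpoint $\alpha=\aF$ is not reached. Singular laws such as $|\xi|^p$ with $-1<p<0$, treated in \cite{WYZ} for $m>N$, do not satisfy (A3) and are not covered here.

\end{document}
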